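\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\Left}{\operatorname{left}}
\newcommand{\Right}{\operatorname{right}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Walks}{\operatorname{walks}}
\newcommand{\Sharp}{\operatorname{sharp}}
\newcommand{\Lift}[1]{\widehat{#1}}

\title{Shortest Contractible Closed Walks in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a directed graph $G$ with non-negative real edge weights and $n$ vertices and edges in total, drawn without crossings on a surface whose first Betti number is $\beta$. We show that a shortest contractible closed walk in $G$ can be computed deterministically in $n^{1+o(1)}$ time, whatever the value of $\beta$. The fastest previous algorithms, due to Erickson and Wang, take $O(\beta^6n^9)$ time on closed surfaces of genus at least $2$ and $O(\beta^5n^3)$ time on surfaces with boundary. Our algorithm uses the fact that, after a local change to $G$, both the perimeter and the Euler characteristic of a region with consistently directed boundary are sums over its faces. This allows $O(\log n)$ maximum-flow computations with small integer capacities to confine the optimal walk to disjoint disks and annuli, or to a torus.

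We also solve the problem in $O(n\log\log n)$ time on every fixed surface, and we show how to decide whether $G$ contains a bounding closed walk in $n^{1+o(1)}$ time on arbitrary surfaces.
\end{abstract}

\section{Introduction}

Shortest closed walks with prescribed topology are among the basic objects computed by algorithms for graphs on surfaces. For directed graphs, most of the work concerns topologically nontrivial cycles. Cabello, Colin de Verdi\`ere, and Lazarus \cite{CCL} find shortest non-contractible and non-separating cycles in $O(n^2\log n)$ time. On surfaces of genus $g$, Erickson \cite{E11} finds a shortest non-separating cycle in $O(g^2n\log n)$ time, and Fox \cite{Fox} finds a shortest non-contractible cycle in $O(g^3n\log n)$ time. On the trivial side, Cabello \cite{Cab} computes a shortest simple contractible cycle of an undirected graph in $O(n^2\log n)$ time. In the plane, where every closed walk is contractible, Mozes, Nikolaev, Nussbaum, and Weimann \cite{MNNW} compute a shortest directed cycle in $O(n\log\log n)$ time.

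Erickson and Wang \cite{EW} began the study of trivial closed walks in directed surface graphs. They detect contractible closed walks in linear time and bounding closed walks in $O(\beta n)$ time, where $\beta$ is the first Betti number of the surface. Of the four optimization problems they consider, three are NP-hard. The fourth is to find a \emph{shortest contractible closed walk}, which they solve in polynomial time by three different methods, according to the fundamental group of the surface. Their most general method uses a context-free grammar derived from a hyperbolic tiling and runs in $O(\beta^6n^9)$ time. We know of no later improvement to any of these bounds.

\medskip
Our main result (Theorem \ref{T:main}) is a deterministic algorithm that computes a shortest contractible closed walk in $n^{1+o(1)}$ time. The edge weights are arbitrary non-negative reals, the surface may have any genus and any number of boundary components, and the faces need not be disks. The bound does not depend on $\beta$ or on the size of the weights, and it is optimal up to the factor $n^{o(1)}$. Table \ref{Tab} compares all our bounds with the earlier ones.

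\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c}
\textbf{Problem} & \textbf{Surface} & \textbf{Erickson--Wang} & \textbf{This paper}\\ \hline
Shortest contractible closed walk & annulus & $O(n^2\log\log n)$ & $O(n\log\log n)$\\
 & torus & $O(n^3\log\log n)$ & $O(n\log\log n)$\\
 & any fixed surface & $O(n^9)$ & $O(n\log\log n)$\\
 & with boundary & $O(\beta^5n^3)$ & $n^{1+o(1)}$\\
 & closed, genus $\ge2$ & $O(\beta^6n^9)$ & $n^{1+o(1)}$\\ \hline
Detecting a bounding closed walk & any & $O(\beta n)$ & $n^{1+o(1)}$
\end{tabular}
\caption{Old and new running times; $n$ counts vertices and edges. In the last row, the earlier bound remains better when $\beta$ is small.}
\label{Tab}
\end{table}

In Section \ref{S:fixed}, we show that some shortest contractible closed walk surrounds an embedded open disk. Erickson and Wang obtain essentially the same fact from a theorem of Hass and Scott. We prove the form we need by uncrossing a disk with its translates, as in the arguments of Watkins \cite{Wat} and Mader \cite{Mad} on the connectivity of transitive graphs. We then derive the $O(n\log\log n)$ bound for fixed surfaces. This step combines an exchange argument of Mozes et al.\ \cite[Lemma 1]{MNNW} with the familiar strategy of searching a bounded part of the universal cover \cite{CM,Kutz}.

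In Section \ref{S:cuts}, we turn to arbitrary surfaces. In the dual graph, our problem asks for a minimum directed cut \emph{one of whose sides is a disk}. General minimum-cut algorithms, including the recent almost-linear algorithm of Fleischmann, Li, Saranurak, and Wang \cite{FLSW}, do not respect this constraint. We remove the constraint by showing that the least perimeter of a disk equals the least ratio of perimeter to Euler characteristic, taken over all suitably directed regions of positive Euler characteristic. A discrete Poincar\'e--Hopf formula writes the Euler characteristic as a sum over faces, so one maximum flow compares this ratio with any threshold. Index formulas of this kind are classical \cite{Glass}; Lokshtanov, Saurabh, and Xue \cite{LSX} recently applied a related identity to feedback vertex sets in planar digraphs. The use of a linear Euler characteristic to detect disks is also familiar from normal surface theory; see for example Burton and Ozlen \cite{BO}.

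In Section \ref{S:real}, we extend the algorithm from small integer weights to real weights. Rounding the weights would ordinarily give only an approximation. However, the union of all nearly optimal disks lies in a region whose components are disks, annuli, or a torus. One more maximum flow finds such a region, and the algorithm of Section \ref{S:fixed} then computes the exact answer inside it.

Finally, in Section \ref{S:bounding}, we implement Erickson and Wang's test for bounding closed walks with dynamic graph data structures, which removes its dependence on $\beta$.

\section{Background}

\subsubsection*{Graphs and Surfaces}

Throughout, $G$ is a directed graph with weights $w\colon E(G)\to\mathbb{R}_{\ge0}$; loops and parallel edges are allowed. We write $n$ for the number of vertices plus the number of edges, and we assume that $G$ is non-empty and has no isolated vertices. Walks always follow edge directions. A \EMPH{closed walk} has at least one edge, and a \EMPH{cycle} is a closed walk that repeats no vertex. The \EMPH{length} of a walk is its total weight, counted with multiplicity. Only finitely many numbers below any given bound are lengths of walks, so every non-empty family of walks has a shortest member. We compute with weights on the usual real RAM.

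The graph $G$ is embedded in the interior of a compact, connected, oriented surface $S$.\footnote{As noted in \cite{EW}, non-orientable surfaces reduce to this case: a closed walk is contractible exactly when it lifts to a contractible closed walk in the orientation double cover.} Distinct edges, including antiparallel ones, are interior-disjoint curves. The \EMPH{faces} are the components of $S\setminus G$, and a \EMPH{boundary face} is one that meets the boundary of $S$. The faces on the two sides of an edge $e$ are its \EMPH{shores} $\Left(e)$ and $\Right(e)$, which may coincide. The input gives the cyclic order of the edges at each vertex and, for each face, its boundary walks, its genus, and the number of boundary circles of $S$ that it contains.

We write $\chi$ for Euler characteristic. The only compact connected orientable surfaces with $\chi>0$ are the sphere and the disk, and the only ones with $\chi=0$ are the annulus and the torus.

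\subsubsection*{Contractible Walks}

A closed walk is \EMPH{contractible} if it is null-homotopic in $S$. Let $\lambda$ denote the least length of a contractible closed walk, or $\infty$ if there is none. On the sphere $\lambda$ is the length of a shortest cycle, so the planar algorithm quoted below solves our problem. \emph{In Sections \ref{S:fixed}--\ref{S:real} we therefore assume that $S$ is not the sphere.}

The universal cover $\Lift S$ of the interior of $S$ is then a plane, and $G$ lifts to a locally finite plane graph $\Lift G$. The contractible closed walks of $G$ are the projections of the closed walks of $\Lift G$, so $\lambda$ is the length of a shortest cycle in $\Lift G$. Deck transformations preserve orientation and edge weights, and only the identity has a fixed point.

\subsubsection*{Sets of Faces}

For a set $X$ of faces of an embedded directed graph, define
\[
  \partial X(e) = \mathbf 1_X(\Left(e)) - \mathbf 1_X(\Right(e)).
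\]
This function is \EMPH{balanced}: at every vertex, its sum over entering edges equals its sum over leaving edges. Call $X$ \EMPH{left-closed} if $\Right(e)\in X$ implies $\Left(e)\in X$. In that case $\partial X$ takes only the values $0$ and $1$, we regard it as a set of edges, and we call its total weight $w(\partial X)$ the \EMPH{perimeter} of $X$. Unions and intersections of left-closed sets are left-closed, and
\begin{equation}\label{E:modular}
  \partial(X\cup Y)+\partial(X\cap Y)=\partial X+\partial Y .
\end{equation}

\subsubsection*{Subroutines}

A shortest cycle in a planar directed graph of size $n$ with non-negative weights can be found in $O(n\log\log n)$ time \cite{MNNW}. The unique shortest paths assumed by that algorithm can be enforced deterministically \cite{EFL}; cycles of length zero can be detected beforehand in linear time.

In the \EMPH{closure problem}, we are given a directed graph whose nodes have costs of either sign, and we seek a cheapest set of nodes that no arc leaves. Picard \cite{Pic} reduces this problem in linear time to a single maximum flow. If the instance has size $O(n)$ and integer costs of absolute value $n^{O(1)}$, then the flow network has $O(n)$ edges and integer capacities bounded by $n^{O(1)}$. In this paper, a \EMPH{flow computation} always means a maximum flow in such a network. The deterministic algorithm of van den Brand et al.\ \cite{Flow} performs a flow computation in $n^{1+o(1)}$ time.

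\section{Embedded Disks and Fixed Surfaces}
\label{S:fixed}

\subsection{Uncrossing}

\begin{lemma}\label{L:embed}
If $\lambda<\infty$, then $\Lift G$ has a cycle $\gamma$ of length $\lambda$ such that the covering map is injective on the open disk bounded by $\gamma$. The projection of any such cycle traverses each edge of $G$ at most once.
\end{lemma}

\begin{proof}
Among the cycles of length $\lambda$ in $\Lift G$, let $\gamma$ enclose the fewest faces. Let $\Delta$ be the closed disk bounded by $\gamma$, and let $X$ be the finite set of faces in $\Delta$. By reversing the orientation of $S$ if necessary, we may assume that $\Delta$ lies to the left of $\gamma$. Then $X$ is left-closed and has perimeter $\lambda$.

Suppose $X\cap\tau X\ne\varnothing$ for some deck transformation $\tau$. Each of $X\cap\tau X$ and $X\cup\tau X$ is left-closed, non-empty, and covers a bounded part of the plane. Its boundary is therefore a finite non-empty balanced set of edges, which contains a cycle. So both sets have perimeter at least $\lambda$. By \eqref{E:modular} their perimeters sum to $2\lambda$, so both equal $\lambda$.

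It follows that $\partial(X\cap\tau X)$ contains a cycle $\gamma'$ of length $\lambda$. This cycle lies in both of the disks $\Delta$ and $\tau\Delta$, so it encloses only faces in $X\cap\tau X$. The choice of $\gamma$ gives $|X\cap\tau X|\ge|X|$, and hence $\tau X=X$ and $\tau\Delta=\Delta$. By Brouwer's theorem $\tau$ has a fixed point, so $\tau$ is the identity.

If the interiors of $\Delta$ and $\tau\Delta$ meet, then they share a point outside $\Lift G$ and thus a face. So the covering map is injective on the interior of $\Delta$. Finally, if a cycle contains two lifts of the same edge, then the disk it bounds lies on the same side of both, and the covering map is not injective on its interior.
\end{proof}

\begin{lemma}\label{L:paths}
Suppose $\lambda<\infty$, and let $T$ be a spanning tree of shortest paths in $G$, directed away from its root. The cycle $\gamma$ in Lemma \ref{L:embed} can be chosen so that the open disk $U$ it bounds has the following property: every lift of a directed path in $T$ that meets $U$ has an endpoint in $U$.
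\end{lemma}

\begin{proof}
For the purposes of this proof only, add $\varepsilon>0$ to the weight of each edge outside $T$. There is a gap between $\lambda$ and all larger walk lengths, so if $\varepsilon$ is small enough, every shortest cycle of $\Lift G$ for the new weights is also shortest for the old ones. Apply Lemma \ref{L:embed} with the new weights. Each directed path in $T$ is now the \emph{unique} shortest walk between its endpoints, because any other walk between them uses an edge outside $T$. The same holds for its lifts in $\Lift G$.

Suppose a lifted path $P$ contains a point $p\in U$ but has no endpoint in $U$. Then $P$ visits a vertex $x$ of $\gamma$ before $p$ and a different vertex $y$ of $\gamma$ after $p$. The subpath of $P$ from $x$ to $y$ contains $p$, so it differs from the subpath of $\gamma$ from $x$ to $y$ and is strictly shorter. Substituting one for the other gives a closed walk in $\Lift G$ shorter than $\gamma$, which is impossible.
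\end{proof}

\subsection{A Bounded Part of the Universal Cover}

\begin{theorem}\label{T:fixed}
On any fixed surface $S$, we can compute a shortest contractible closed walk in $G$, or report that none exists, in $O(n\log\log n)$ time.
\end{theorem}

\begin{proof}
If $S$ is a disk, we use the planar algorithm. Otherwise, we first add $O(n)$ edges so that $G$ is strongly connected and every face is either a disk or an annulus around one boundary circle of $S$. Each new edge gets weight $M=1+\sum_e w(e)$. By Lemma \ref{L:embed}, either the original value of $\lambda$ is less than $M$ and the new edges are useless, or it is infinite and the new value is at least $M$. So it suffices to treat the enlarged graph.

Compute a shortest-path tree $T$ from any root $r$; on a fixed surface this takes $O(n)$ time \cite{HKRS,TM}. Let $g$ be the genus of $S$. A tree-cotree decomposition \cite{Epp} gives a set $L$ of $2g$ edges such that $T\cup L$ cuts the surface into one disk, once its boundary circles are capped. For each boundary circle, draw a \emph{spoke} to it across its face from a vertex of $G$. Let $\Gamma$ be the union of $T$, $L$, and the spokes, after repeatedly deleting vertices of $T$ that have degree $1$ in this union, other than $r$. The complement of $\Gamma$ in the interior of $S$ is an open disk. Call its lifts \emph{tiles}; the deck transformations permute the tiles transitively.

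The \emph{nodes} of $\Gamma$ are $r$, the vertices incident to edges of $L$ or to spokes, and the vertices of degree at least $3$ in $\Gamma$. They divide $\Gamma$ into $k=O(\beta)$ \emph{branches}, each of which is a spoke, an edge of $L$, or a directed path in $T$. Two tiles are \emph{adjacent} if they lie on opposite sides of a lifted branch. Each tile has at most $2k$ neighbors.

Suppose $\lambda<\infty$, and take $\gamma$ and $U$ from Lemma \ref{L:paths}. Every point of $S$ has at most one lift in $U$. We count the lifted branches that meet $U$.
\begin{itemize}\itemsep0pt
\item A lifted spoke runs through an unbounded face of $\Lift G$, so it misses $U$.
\item A lifted edge that meets $U$ has its midpoint in $U$. So at most one lift of each edge of $L$ meets $U$.
\item A lifted path of $T$ that meets $U$ has an endpoint in $U$. So at most two lifts of each such branch meet $U$.
\end{itemize}
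Thus at most $2k$ lifted branches meet $U$. Removing the finitely many lifted nodes from $U$ leaves it connected, so any two tiles that meet $U$ are at most $2k$ adjacency steps apart.

Fix a tile, and let $R$ be the closure of the union of all tiles within $2k$ steps of it. We have shown that $R$ contains a translate of $\gamma$. There are at most $(2k+1)^{2k}=O(1)$ such tiles. Which of their sides and corners coincide depends only on the embedding of the $k$ branches, and can be determined by a constant number of contractibility tests on curves of constant complexity \cite{LR}. So we can assemble the planar graph $\Lift G\cap R$ in $O(n)$ time from copies of $G$ cut along $\Gamma$. Its shortest cycle projects to a shortest contractible closed walk, and it has no cycle if $\lambda=\infty$.
\end{proof}

The number of tiles in this construction is $\beta^{O(\beta)}$. Our algorithm for arbitrary surfaces will use it only for the disk, the annulus, and the torus.

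\section{Disks from Minimum Cuts}
\label{S:cuts}

\subsection{Roundabouts}

We first replace $G$ with a graph $H$ in which every vertex has degree $3$. Around each vertex of $G$, choose a small disk, its \EMPH{hub}, that meets $G$ only in radial segments. Erase the part of $G$ inside the hub, and add the boundary of the hub as a cycle of weight-$0$ edges, directed so that the hub is on its right. We call this cycle a \EMPH{roundabout}. The construction depends on the orientation of $S$; our algorithm will try both orientations.

The graph $H$ has $m=3|E(G)|=O(n)$ edges. Its faces are the hubs and the trimmed faces of $G$. Every face is a shore of some edge, so there are at most $2m$ faces. Each vertex of $H$ has three edge ends, of which at least one enters and at least one leaves. Hence exactly one of its three corners lies between two entering ends or between two leaving ends; call that corner \EMPH{sharp}.

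A face of $H$ is \EMPH{admissible} if it has genus $0$ and is not a boundary face. If $f$ is an admissible face with $\Walks(f)$ boundary walks and $\Sharp(f)$ sharp corners, its \EMPH{index} is
\[
  \ind(f)=2-\Walks(f)-\tfrac12\Sharp(f).
\]
The sharp corners are exactly the places where a boundary walk switches between following and opposing the edge directions. So $\Sharp(f)$ is even, and $\ind(f)$ is an integer of absolute value $O(m)$. Every hub has index $1$.

A \EMPH{region} is a left-closed set of admissible faces of $H$, possibly empty. Unions and intersections of regions are regions. For a region $X$, let $[X]$ denote the closure of the union of its faces, and write $\chi(X)$ for $\chi([X])$.

\begin{lemma}\label{L:index}
For every region $X$, the space $[X]$ is a compact surface whose boundary consists of the edges in $\partial X$, and these edges form vertex-disjoint cycles. Moreover,
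\[
  \chi(X)=\sum_{f\in X}\ind(f).
\]
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $H$ in $[X]$. If all three corners at $v$ belong to faces in $X$, then $v$ is an interior point of $[X]$. Otherwise the one or two corners that belong to $X$ form a single wedge, bounded by two edge ends of $\partial X$. Because $\partial X$ is balanced, one of these ends enters $v$ and the other leaves. This proves the first statement.

Let $H_X$ be the subgraph of $H$ contained in $[X]$. Its vertices have degree $2$ or $3$. We claim that $v$ has degree $3$ in $H_X$ if and only if its sharp corner belongs to a face in $X$. Both conditions hold if $v$ is interior. If $v$ is on the boundary, then the corner between its two boundary ends is not sharp, so the sharp corner is one of the two corners beside the third end. Either both of these corners belong to $X$ and $v$ has degree $3$, or neither does and $v$ has degree $2$. This proves the claim. Consequently,
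\[
  |V(H_X)|-|E(H_X)| = \sum_{v\in V(H_X)}\Bigl(1-\tfrac12\deg_{H_X}(v)\Bigr) = -\tfrac12\sum_{f\in X}\Sharp(f).
\]
We obtain $[X]$ from $H_X$ by attaching, for each $f\in X$, a sphere with $\Walks(f)$ holes along its boundary circles. Circles have Euler characteristic $0$, so each attachment adds $2-\Walks(f)$.
\end{proof}

The faces in any one component of $[X]$ form a region, which we call a \EMPH{component} of $X$. A region $D$ is a \EMPH{disk} if $[D]$ is homeomorphic to a closed disk. Thus the boundary of a disk is a single cycle with the disk on its left.

\begin{lemma}\label{L:disks}
\begin{enumerate}\itemsep0pt
\item[(a)] If $D$ is a disk in $H$, then shrinking the hubs to points turns $\partial D$ into a contractible closed walk in $G$ of length $w(\partial D)$.
\item[(b)] If $\lambda<\infty$, then for at least one orientation of $S$, the graph $H$ has a disk of perimeter $\lambda$.
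\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cycle $\partial D$ is not a roundabout, since then it would bound a disk on each side and $S$ would be a sphere. So $\partial D$ contains an edge of $G$. Shrinking the hubs changes neither its length nor its homotopy class.

(b) Let $\gamma$ be the cycle from Lemma \ref{L:embed}, and orient $S$ so that the open disk $U$ bounded by $\gamma$ is on its left. Wherever $\gamma$ passes through a hub, reroute it along the roundabout. The result is a cycle of length $\lambda$ in the lift of $H$, bounding a closed disk $\Delta$ on its left. The hubs of the vertices of $\gamma$ lie on its right. So the faces in $\Delta$ are the trimmed faces of $\Lift G$ in $U$ and the hubs of the vertices in $U$. In particular, $\Delta$ shares no face with $\tau\Delta$ for any deck transformation $\tau$ other than the identity.

Suppose that $\Delta$ and $\tau\Delta$ nevertheless meet. Then they share a vertex. Each contains at least two of the three edge ends there, so they share an edge. But then both contain the left shore of that edge, a contradiction. Therefore the covering map embeds $\Delta$ in the interior of $S$. The faces in its image are admissible and form a disk of perimeter $\lambda$.
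\end{proof}

\subsection{Perimeter versus Euler Characteristic}

It remains to find a disk of least perimeter in $H$. The next lemma lets us search over all regions instead. We will apply it to several weight functions.

\begin{lemma}\label{L:threshold}
Let $u$ be any non-negative weight function on the edges of $H$, and let $t\ge0$. There is a disk $D$ with $u(\partial D)<t$ if and only if some region $X$ satisfies $u(\partial X)-t\chi(X)<0$. Every region that satisfies this inequality has such a disk among its components.
\end{lemma}

\begin{proof}
Disks have Euler characteristic $1$, which gives one implication. For the other, the quantity $u(\partial X)-t\chi(X)$ is the sum of the same quantity over the components of $X$. If it is negative, then some component $Y$ satisfies $0\le u(\partial Y)<t\chi(Y)$. So $[Y]$ is a disk or a sphere. It is not a sphere, because a connected surface that contains a sphere is a sphere. Hence $Y$ is a disk and $u(\partial Y)<t$.
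\end{proof}

Equivalently, whenever $H$ has a disk,
\[
  \min_{D\text{ a disk}} u(\partial D)=\min_{\substack{X\text{ a region}\\ \chi(X)>0}}\frac{u(\partial X)}{\chi(X)} .
\]

\begin{lemma}\label{L:closure}
Suppose the weights $u(e)$ and the numbers $t$ and $\rho$ are non-negative integers bounded by $m^{O(1)}$. We can find a region $X$ that minimizes $u(\partial X)-t\chi(X)-\rho|X|$ with one flow computation and $O(m)$ additional time.
\end{lemma}

\begin{proof}
By Lemma \ref{L:index} and the definition of $\partial X$, the objective equals $\sum_{f\in X}c(f)$, where
\[
  c(f)=\sum_{e\,:\,\Left(e)=f}u(e)-\sum_{e\,:\,\Right(e)=f}u(e)-t\cdot\ind(f)-\rho .
\]
Form a directed graph on the faces of $H$ with an arc from $\Right(e)$ to $\Left(e)$ for each edge $e$. Delete the inadmissible faces and every face that can reach one. The regions are exactly the sets of remaining faces that no arc leaves. So we have an instance of the closure problem of size $O(m)$, with integer costs of absolute value $m^{O(1)}$.
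\end{proof}

\begin{corollary}\label{C:integer}
Given non-negative integer weights $u$ bounded by $m^{O(1)}$, we can find a disk $D$ that minimizes $u(\partial D)$, or report that $H$ has no disk, with $O(\log m)$ flow computations and $O(m\log m)$ additional time.
\end{corollary}

\begin{proof}
For any integer $t$ between $0$ and $1+\sum_e u(e)$, Lemmas \ref{L:threshold} and \ref{L:closure} (with $\rho=0$) either produce a disk with $u(\partial D)<t$ or show that there is none. Perform a binary search on $t$.
\end{proof}

Together with Lemma \ref{L:disks}, this already solves our problem in $n^{1+o(1)}$ time when the input weights are polynomially bounded integers.

\section{Real Weights}
\label{S:real}

We now return to the real weights $w$. Call a disk in $H$ \EMPH{optimal} if it minimizes $w(\partial D)$.

\subsection{Rounding}

\begin{lemma}\label{L:round}
With $O(\log m)$ flow computations and $O(m\log m)$ additional time, we can report that $H$ has no disk, or find a disk with $w(\partial D)=0$, or compute non-negative integer weights $u(e)=O(m^3)$ and the value $\mu=\min\{u(\partial D)\mid D\text{ a disk}\}$ with the following properties:
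\begin{enumerate}\itemsep0pt
\item[(a)] $u$ is zero on all roundabouts;
\item[(b)] $5m^2\le\mu\le5m^3$;
\item[(c)] every optimal disk $D$ satisfies $u(\partial D)\le\mu+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a number $b$, one flow computation finds a disk whose boundary edges all have weight at most $b$, if there is one. To do so, give weight $1$ to the edges heavier than $b$ and weight $0$ to the others, and apply Lemmas \ref{L:threshold} and \ref{L:closure} with $t=1$ and $\rho=0$. By binary search in the sorted list of edge weights, find the smallest edge weight $b$ for which this test succeeds. If it never succeeds, then $H$ has no disk. If $b=0$, we have found a disk of perimeter $0$.

Otherwise, let $q=5m^2$ and $\delta=b/q$, and define
\[
  u(e)=\min\bigl\{\lfloor w(e)/\delta\rfloor,\; mq+1\bigr\}.
\]
Each $u(e)$ can be found by binary search in $O(\log m)$ time, and (a) is immediate. Corollary \ref{C:integer} gives $\mu$ and a disk $D'$ with $u(\partial D')=\mu$.

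Every disk has a boundary edge with $w(e)\ge b$, so $\mu\ge q$. Some disk has $w(e)\le b$ on each of its at most $m$ boundary edges, so $\mu\le mq$. This proves (b). It also shows that $u(e)\le mq$ on $\partial D'$, so each edge of $\partial D'$ has $u(e)=\lfloor w(e)/\delta\rfloor$. For any optimal disk $D$, we conclude that
\[
  \delta\,u(\partial D)\le w(\partial D)\le w(\partial D')\le\delta(\mu+m).\qedhere
\]
\end{proof}

\subsection{Confining the Optimal Disks}

Suppose Lemma \ref{L:round} returns $u$ and $\mu$. For each region $X$, define
\[
  \Phi(X)=u(\partial X)-\mu\,\chi(X).
\]
Lemma \ref{L:threshold} implies that $\Phi(X)\ge0$ for every region. Because $\Phi$ is a sum over faces, it also satisfies $\Phi(X\cup Y)+\Phi(X\cap Y)=\Phi(X)+\Phi(Y)$. Optimal disks have $\Phi\le m$, whereas regions of negative Euler characteristic have $\Phi\ge\mu\ge5m^2$. The next lemma exploits this gap.

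\begin{lemma}\label{L:confine}
Let $Z$ be a region that minimizes $\Phi(Z)-(m+1)|Z|$.
\begin{enumerate}\itemsep0pt
\item[(a)] $Z$ contains every optimal disk.
\item[(b)] Every component of $[Z]$ is a disk, an annulus, or a torus.
\item[(c)] If $[Z]$ contains an entire roundabout, then $Z$ contains its hub.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any optimal disk $D$, we have
\[
  \Phi(Z\cup D)=\Phi(Z)+\Phi(D)-\Phi(Z\cap D)\le\Phi(Z)+m .
\]
If $D\not\subseteq Z$, then $|Z\cup D|\ge|Z|+1$, so the region $Z\cup D$ has a smaller objective value than $Z$.

(b) Comparing $Z$ with the empty region gives
\[
  \Phi(Z)\le(m+1)|Z|\le2m(m+1)<5m^2\le\mu .
\]
The values of $\Phi$ on the components of $Z$ are non-negative and sum to $\Phi(Z)$. So each component $Y$ satisfies $-\mu\chi(Y)\le\Phi(Y)<\mu$, and therefore $\chi(Y)\ge0$. As before, $[Y]$ is not a sphere.

(c) If $[Z]$ contains an entire roundabout, then $Z$ contains the left shores of all its edges. Adding the hub to $Z$ therefore yields a region. If the hub were not already in $Z$, this would leave $u(\partial Z)$ unchanged and increase both $\chi(Z)$ and $|Z|$ by $1$, contrary to the choice of $Z$.
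\end{proof}

\begin{theorem}\label{T:main}
Let $G$ be a directed graph with $n$ vertices and edges and non-negative real edge weights, embedded on any surface. We can compute a shortest contractible closed walk in $G$, or report that none exists, with $O(\log n)$ flow computations and $O(n\log n)$ additional time. In particular, the problem can be solved deterministically in $n^{1+o(1)}$ time.
\end{theorem}

\begin{proof}
The planar algorithm handles the sphere. For any other surface, we run the following procedure once for each orientation of $S$ and return the shortest walk found, if any. The procedure finds only contractible closed walks of $G$, and if $H$ has a disk, it finds one no longer than the perimeter of an optimal disk. By Lemma \ref{L:disks}(b), this suffices.

Build $H$ and apply Lemma \ref{L:round}. If $H$ has no disk, stop. If we obtain a disk of perimeter $0$, return the walk given by Lemma \ref{L:disks}(a). Otherwise, compute the region $Z$ of Lemma \ref{L:confine}, using Lemma \ref{L:closure} with $t=\mu$ and $\rho=m+1$.

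For each component $Y$ of $Z$, take the subgraph of $H$ in $[Y]$, and extend $[Y]$ by a thin collar in $S$ along its boundary. Shrink each hub in $Y$, together with its roundabout, to a vertex. By Lemma \ref{L:confine}(c), the remaining roundabout edges form disjoint paths; contract each of these paths to a vertex as well. These operations do not change the topological type of the surface. We obtain a graph $G_Y$ embedded in a surface $S_Y$, which by Lemma \ref{L:confine}(b) is a disk, an annulus, or a torus. The edges of $G_Y$ are edges of $G$, and we give them their original weights $w$. The graphs $G_Y$ have total size $O(n)$ and can be built in $O(n)$ time. Apply Theorem \ref{T:fixed} to each of them, in $O(n\log\log n)$ total time.

Shrinking all hubs in $S$ induces a continuous map from $S_Y$ to $S$ that sends each edge of $G_Y$ to the same edge of $G$. So every contractible closed walk in $G_Y$ is a contractible closed walk in $G$ of the same length. Conversely, by Lemma \ref{L:confine}(a), an optimal disk $D$ lies in some component $Y$. Its boundary contains an edge of $G$ by Lemma \ref{L:disks}(a), so it becomes a closed walk in $G_Y$ of length $w(\partial D)$ that is contractible in $S_Y$. Hence the procedure finds a walk of length at most $w(\partial D)$.
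\end{proof}

The factor $n^{o(1)}$ comes entirely from the flow computations and from their number. Using the combinatorial flow algorithm of Goldberg and Rao \cite{GR} instead gives a running time of $O(n^{3/2}\log^3n)$, which is still better than all four bounds of Erickson and Wang. We do not know whether $O(n\operatorname{polylog}n)$ time is achievable when the genus is unbounded.

\section{Bounding Closed Walks}
\label{S:bounding}

Let $G^\star$ be the dual graph of $G$, with an edge $e^\star$ from $\Left(e)$ to $\Right(e)$ for each edge $e$, and with all boundary faces merged into one vertex. A closed walk is \EMPH{bounding} if there is an integer function $\alpha$ on the vertices of $G^\star$ such that the walk traverses each edge $e$ exactly $\alpha(\Left(e))-\alpha(\Right(e))$ times. Equivalently, its integer homology class is zero.

For $A\subseteq E(G)$, let $G^\star_A$ be obtained from $G^\star$ by contracting the duals of all edges outside $A$. This graph is connected and has $|A|$ edges. Call an edge $e\in A$ \EMPH{blocked in $A$} if both ends of $e^\star$ lie in the same strong component of $G^\star_A$. The following lemma restates two observations of Erickson and Wang \cite[Lemmas 3.1 and 4.2]{EW}.

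\begin{lemma}\label{L:blocked}
A bounding closed walk that uses only edges of $A$ uses no edge that is blocked in $A$. If $A$ is non-empty and weakly connected, and no edge is blocked in $A$, then $G$ has a bounding closed walk.
\end{lemma}

\begin{proof}
For a bounding walk within $A$, the function $\alpha$ agrees on the ends of each contracted edge and never increases along an edge of $G^\star_A$. So it is constant on strong components, which proves the first statement. For the second, let $\alpha$ number the strong components of $G^\star_A$ in reverse topological order. The function $e\mapsto\alpha(\Left(e))-\alpha(\Right(e))$ is balanced, positive on $A$, and zero elsewhere. Because $A$ is connected, some Euler tour has exactly these edge multiplicities.
\end{proof}

Erickson and Wang alternate between deleting blocked edges and separating components, and they show that $O(\beta)$ rounds suffice. We carry out the same process with two deterministic data structures. The structure of Chen, Kyng, Liu, Meierhans, and Probst Gutenberg \cite{SCC} explicitly maintains the strong components of a directed graph under $k$ edge insertions in $k^{1+o(1)}$ total time. The structure of Holm, de Lichtenberg, and Thorup \cite{HLT} maintains the connected components of an undirected graph of size $O(n)$ under insertions and deletions of edges, in $O(\log^2n)$ amortized time per update; it can report the identity and size of the component of any vertex in $O(\log n)$ time.

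\begin{theorem}\label{T:bounding}
On any surface, we can decide deterministically in $n^{1+o(1)}$ time whether $G$ contains a bounding closed walk.
\end{theorem}

\begin{proof}
We describe a recursive procedure whose input is a set $A$ of edges, initially $E(G)$. All calls share one connectivity structure for the undirected version of $G^\star$. To build $G^\star_A$, we delete the duals of the edges in $A$ from this structure, look up the components of their endpoints, and reinsert them. This takes $O(|A|\log^2n)$ amortized time.

The procedure maintains a shrinking set $B$, initially $A$, and repeats the first applicable step below.
\begin{enumerate}\itemsep0pt
\item If some edge is blocked in $B$, delete it from $B$.
\item If the edges of $B$ form more than one weak component, choose any two components, delete all edges of the smaller one from $B$, and set that component aside.
\item If $B$ is non-empty, report that $G$ has a bounding closed walk, and halt.
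\item Otherwise, recurse on each component that was set aside, and return.
\end{enumerate}
If the initial call returns, we report that there is no bounding closed walk.

Any report in step 3 is correct by Lemma \ref{L:blocked}. Conversely, suppose some bounding closed walk lies within $B$. Step 1 deletes none of its edges, and step 2 either leaves it in $B$ or sets all of it aside. By induction on $|A|$, a call whose input contains a bounding closed walk leads to a report in step 3.

To implement step 1, we maintain the strong components of $G^\star_A$, and we insert the reversal of $e^\star$ whenever $e$ leaves $B$. This has the same effect on strong components as contracting $e^\star$. So an edge of $B$ is blocked in $B$ exactly when the ends of its dual lie in the same maintained component. When two components merge, we find the newly blocked edges by scanning the edges of $G^\star_A$ incident to the component of smaller total degree. Each edge is scanned $O(\log n)$ times. A second connectivity structure, for $B$, implements step 2.

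Apart from recursion, a call therefore takes $|A|\cdot n^{o(1)}$ time. The sets passed to its recursive calls are disjoint and have at most $|A|/2$ edges each. So each edge takes part in $O(\log n)$ calls, and the total time is $n^{1+o(1)}$.
\end{proof}

Erickson and Wang conjecture that their pruning process can be carried out in $O(n)$ time. Theorem \ref{T:bounding} comes within a factor of $n^{o(1)}$ of that bound for the detection problem, but does not settle the conjecture.

\end{document}
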